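\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jk}{\langle k\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of well-posedness for water waves with viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dias, Dyachenko \& Zakharov model of periodic gravity waves with viscosity and no surface tension. Granero-Belinch\'on \& Scrobogna proved that it is locally well-posed in Sobolev spaces and, for large viscosity, globally well-posed in Wiener spaces. We deduce both theorems from one elementary bound on the Fourier coefficients of the nonlinearity and one contraction argument. In both settings the proof gives global solutions for every positive viscosity. The velocity potential decays modulo constants, and we show that it need not decay otherwise.
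\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Real surface waves are damped by viscosity, even when the flow beneath them is almost irrotational. Dias, Dyachenko \& Zakharov \cite{DDZ} modelled this effect by keeping a potential flow in the fluid and adding a dissipative term to each boundary condition. In dimensionless variables, the fluid and its surface are
\[
\Omega(t)=\{(x_1,x_2)\in\bT\times\bR:\ x_2<\varepsilon h(x_1,t)\},\qquad \Gamma(t)=\partial\Omega(t).
\]
The elevation $h$, the velocity potential $\Phi$ and its trace $\xi$ satisfy
\begin{subequations}\label{DDZ}
\begin{align}
&\Delta\Phi=0\ \text{ in }\Omega(t),\qquad \Phi=\xi\ \text{ on }\Gamma(t),\qquad \nabla\Phi\to0\ \text{ uniformly as }x_2\to-\infty,\label{DDZa}\\
&h_t=\partial_2\Phi-\varepsilon\,\partial_1h\,\partial_1\Phi+\alpha\,\partial_1^2h,\label{DDZb}\\
&\xi_t=-\frac{\varepsilon}{2}|\nabla\Phi|^2-h-\alpha\,\partial_2^2\Phi
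+\varepsilon\,\partial_2\Phi\left(\partial_2\Phi-\varepsilon\,\partial_1h\,\partial_1\Phi+\alpha\,\partial_1^2h\right),\label{DDZc}
\end{align}
\end{subequations}
with initial data $(h_0,\xi_0)$. The last two equations hold on $\Gamma(t)$. The parameter $\varepsilon>0$ measures the steepness and $\alpha>0$ the viscosity.

Asymptotic models of \eqref{DDZ} were studied by Ambrose, Bona \& Nicholls \cite{ABN} and by Granero-Belinch\'on \& Scrobogna \cite{GSmodels,GSdecay}. For the full system with surface tension, Ngom \& Nicholls \cite{NN} constructed small global solutions. Without surface tension, the only proofs of well-posedness that we know are those of Granero-Belinch\'on \& Scrobogna \cite{GS}. They obtain local solutions for $H^3$ data that are small in $H^2$, using a mollified system, elliptic and energy estimates in Sobolev spaces, and a passage to the limit. By a separate argument, based on first and higher order elliptic estimates in anisotropic Wiener--Sobolev spaces, they obtain global analytic solutions for small data in the Wiener space $\bA^1$ when $\alpha>2$.

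The aim of this paper is to prove both results by a single short argument. We begin with the Sobolev result. The functional spaces and the notion of solution are given in Appendix \ref{app:spaces}.

\begin{theorem}\label{thm1}
Let $\alpha,\varepsilon>0$. There is $\gamma=\gamma(\alpha,\varepsilon)>0$ with the following property. If $h_0,\xi_0\in H^3(\bT)$ and
\[
\max\{|h_0|_{H^2},|\xi_0|_{H^2}\}<\gamma,
\]
then \eqref{DDZ} has a unique global solution. It is smooth for $t>0$, and
\[
h,\xi\in C([0,T];H^3(\bT))\cap L^2(0,T;H^4(\bT))\qquad\text{for every }T<\infty.
\]
\end{theorem}

This is \cite[Theorem 1.1]{GS} without the restriction to short times.

The proof has two steps. First, we work with the complex velocity instead of the potential, and flatten the surface by a vertical translation. The elliptic problem becomes a first order equation that is linear in the slope. It is solved by a geometric series, whose terms we bound frequency by frequency. Second, we attach to each frequency $k$ of the unknown $v$ one number $[v](k)$, which records both its size and its parabolic smoothing. The Duhamel map $\cT$ then satisfies
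\[
[\cT v]\le K(1+|k|)\big(|\hat h_0|+|\hat\xi_0|\big)+K\sum_{n\ge2}M^n\,\underbrace{[v]*\dots*[v]}_{n\text{ factors}} .
\]
Neither time nor derivatives appear in the nonlinear part of this inequality. Its $\ell^1$ norm gives a solution in Wiener spaces, and a weighted $\ell^2$ norm gives the Sobolev regularity. The only tools beyond calculus are Young's inequality, the maximum principle and Banach's fixed point theorem.

The result in Wiener spaces is as follows. We write $Pf$ for $f$ minus its mean.

\begin{theorem}\label{thm2}
Let $\alpha,\varepsilon>0$ and $0<\mu_0<\alpha$. There are $c,C>0$, depending only on $\alpha,\varepsilon,\mu_0$, with the following property. If $h_0,\xi_0\in\bA^1$ have zero mean and
\[
|h_0|_1+|\xi_0|_1<c,
\]
then \eqref{DDZ} has a unique global solution. For $t>0$ it is smooth, and $h(t),\xi(t)$ are analytic in a strip of half-width $\mu_0t$. For all $\mu\in[0,\mu_0]$, $T<\infty$ and $t\ge0$,
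\begin{gather}
h,\xi\in C([0,T];\bA^1_{\mu t})\cap L^1(0,T;\bA^3_{\mu t}),\label{class}\\
|h(t)|_{1,\mu t}+|P\xi(t)|_{1,\mu t}\le Ce^{-(\mu_0-\mu)t}\big(|h_0|_1+|\xi_0|_1\big).\label{decayC}
\end{gather}
If moreover $\delta:=(\alpha-1-\mu_0)/2$ is positive, then
\begin{equation}\label{decay1}
|h(t)|_{1,\mu t}+|P\xi(t)|_{1,\mu t}\le e^{-\delta t}\big(|h_0|_1+|\xi_0|_1\big).
\end{equation}
\end{theorem}

The case $\alpha>2$, $\mu_0=\alpha/2$ is \cite[Theorem 1.2]{GS}, with one necessary correction. The decay estimate is written there with $\xi$ in place of $P\xi$, and its proof applies Poincar\'e's inequality to $\xi$. However, the mean of $\xi$ is not conserved, and Proposition \ref{prop:mean} shows that it can tend to a nonzero limit for arbitrarily small data. The estimate must therefore be read modulo constants, as in \eqref{decay1}. The mean of $\xi$ affects neither the surface nor the velocity.

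No lower bound on $\alpha$ is needed for existence, because the linearized system has eigenvalues $-\alpha k^2\pm i|k|^{1/2}$: gravity only produces oscillation. Large viscosity is used only to obtain the constant $1$ in \eqref{decay1}, and for that step we follow the closing argument of \cite{GS}.

Several other ideas are borrowed. The closest work in method is that of Nguyen \cite{Ng} on the Muskat problem. He solves the flattened elliptic problem by a fixed point built on integration in the vertical variable, and then treats the quasilinear evolution by Duhamel's formula. Expansions in powers of the elevation are classical for water waves \cite{CS,NR}, and are also used in \cite{NN}. Ours is a version of the Neumann series for the Beltrami equation \cite{Ah}. Taking time norms before summing over frequencies goes back to Duchon \& Robert \cite{DR} and Chemin \& Lerner \cite{CL}. Our space is of the type used by Lei \& Lin \cite{LL}, Bae \cite{Bae} and Ambrose, Lopes Filho \& Nussenzveig Lopes \cite{ALN} for the Navier--Stokes equations. Pointwise Fourier majorants for those equations appear in Le Jan \& Sznitman \cite{LJS} and Montgomery-Smith \cite{MS}. The explicit linear semigroup was used for asymptotic models of \eqref{DDZ} in \cite{GSdecay}. Our contribution is the bound of Proposition \ref{prop:N}, with its short derivation, and the reduction of both theorems to it.

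\subsection{Notation}
We set $\bT=\bR/2\pi\bZ$, $\jk=1+|k|$ and
\[
\hat f(k)=\frac1{2\pi}\int_\bT f(x)e^{-ikx}\dd x,\qquad \widehat{\Lambda f}(k)=|k|\hat f(k),\qquad Pf=f-\hat f(0).
\]
Fourier coefficients always refer to the horizontal variable. Convolution on $\bZ$ is denoted by $*$, and $a^{*n}$ is the $n$-fold convolution of $a$. The unknown is the pair of real functions $u=(h,\xi)$, with datum $u_0=(h_0,\xi_0)$. We put $|\hat u(k)|=|\hat h(k)|+|\hat\xi(k)|$, and measure $2\times2$ matrices in the corresponding operator norm.

Multiplying $h$, $\xi$ and $\Phi$ by $\varepsilon$ reduces \eqref{DDZ} to the case $\varepsilon=1$, which we assume from now on.

\section{The complex formulation of the damped water waves system}\label{sec:form}

\subsection{Flattening the domain}
Time is frozen until Section \ref{sec:boundary}, and $\Omega$ denotes the fluid domain. We parametrize $\overline\Omega$ by
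\[
\psi(x,y)=(x,y+h(x)),\qquad (x,y)\in\bT\times(-\infty,0].
\]
The function $\partial_1\Phi-i\partial_2\Phi$ is holomorphic in $x_1+ix_2$. For its pull-back $w$ by $\psi$, the Cauchy--Riemann equation reads $(1+ih_x)w_y=iw_x$. Together with the Dirichlet condition, this gives
\begin{equation}\label{CR}
q_y-iq_x=(h_xw)_x,\qquad \re q|_{y=0}=\xi_x,\qquad\text{where }q=(1+ih_x)w.
\end{equation}
We shall solve \eqref{CR} and then recover $\Phi$.

\subsection{Estimates for the velocity}
For a bounded continuous function $g:\bT\times(-\infty,0]\to\mathbb C$, define the even sequence
\[
g^\sharp(k)=\sup_{y\le0}\max\big\{|\hat g(k,y)|,|\hat g(-k,y)|\big\}.
\]
This applies also to functions of $x$ alone, and for real ones $g^\sharp=|\hat g|$. Taking real parts, imaginary parts or the trace at $y=0$ does not increase $g^\sharp$. Moreover,
\begin{equation}\label{rules}
(f+g)^\sharp\le f^\sharp+g^\sharp,\qquad (fg)^\sharp\le f^\sharp*g^\sharp,\qquad (g_x)^\sharp=|k|\,g^\sharp .
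\end{equation}
Let $\cB$ be the Banach space of those $g$ that tend to zero uniformly as $y\to-\infty$ and have finite norm $\sum_kg^\sharp(k)$. The next lemma is the only elliptic estimate that we need. It is proved by an explicit formula in Appendix \ref{app:elliptic}.

\begin{lemma}\label{lem:S}
There is a real-linear map $S:\cB\to\cB$ such that $p=Sg$ satisfies
\[
\partial_y\hat p+k\hat p=ik\hat g,\qquad \hat p(0,y)=0,\qquad \re p|_{y=0}=0,\qquad p^\sharp\le g^\sharp .
\]
\end{lemma}

Define
\begin{equation}\label{wn}
w_1=e^{y\Lambda}(\xi_x-i\Lambda\xi)=\sum_{k<0}2ik\,\hat\xi(k)\,e^{|k|y+ikx},\qquad w_{n+1}=(S-i)(h_xw_n).
\end{equation}
For $u\in\bA^1$ these functions lie in $\cB$. By Lemma \ref{lem:S}, \eqref{rules} and induction,
\begin{equation}\label{wbound}
w_n^\sharp\le2^n\big(|k|\,|\hat u|\big)^{*n}.
\end{equation}

\begin{prop}\label{prop:w}
Let $u\in\bA^2$ and $|Pu|_1<1/2$. Then $w=\sum_{n\geq1} w_n$ and $w_x=\sum_{n\geq1}\partial_xw_n$ converge absolutely in $\cB$. Problem \eqref{DDZa} has a unique solution $\Phi\in C^2(\overline\Omega)$, and
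\begin{equation}\label{Phiw}
(\partial_1\Phi-i\partial_2\Phi)\circ\psi=w,\qquad -(\partial_2^2\Phi)\circ\psi=\re\frac{w_x}{1+ih_x}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{wbound}, the norms of $w_n$ and $\partial_xw_n$ in $\cB$ are at most $n2^n|Pu|_1^{n-1}|u|_2$, so the series converge. Summing \eqref{wn} gives
\[
q:=(1+ih_x)w=w_1+S(h_xw).
\]
Since $\partial_y\hat w_1+k\hat w_1=0$, Lemma \ref{lem:S} shows that $\hat q(0,y)=0$, that $\re q|_{y=0}=\xi_x$, and that
\[
\partial_y\hat q=-k\hat q+ik\,\widehat{h_xw}=-k\hat w .
\]
Termwise differentiation now shows that
\begin{equation}\label{F}
F(x,y)=\hat\xi(0)+i\int_0^y\hat w(0,s)\dd s+\sum_{k\ne0}\frac{\hat q(k,y)}{ik}\,e^{ikx}
\end{equation}
is $C^1$, with $F_x=(1+ih_x)w$, $F_y=iw$ and $\re F|_{y=0}=\xi$. In other words, $\mathrm dF=w\dd z$ for $z=x+i(y+h(x))$. Hence $F$ is a holomorphic function of $z$, with first derivative $w$ and second derivative $w_x/(1+ih_x)$. Both are continuous up to the boundary. Thus $\Phi=\re F\circ\psi^{-1}$ belongs to $C^2(\overline\Omega)$ and satisfies \eqref{DDZa} and \eqref{Phiw}.

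The difference of two solutions vanishes on the surface and is $o(|x_2|)$ as $x_2\to-\infty$. By the maximum principle, its modulus is at most $\eta(\max h-x_2)$ for every $\eta>0$, so it is zero.
\end{proof}

\subsection{The problem on the fixed boundary}\label{sec:boundary}
Let $W$ and $W_n$ be the traces of $w$ and $w_n$ at $y=0$. By \eqref{Phiw}, on the surface we have
\begin{align*}
\partial_2\Phi-h_x\partial_1\Phi&=-\im\big((1+ih_x)W\big),\\
-\tfrac12|\nabla\Phi|^2+\partial_2\Phi\,(\partial_2\Phi-h_x\partial_1\Phi)&=-\tfrac12\re\big((1+ih_x)W^2\big).
\end{align*}
So, as long as $|Pu|_1<1/2$, system \eqref{DDZ} is equivalent to
\begin{equation}\label{system}
\begin{aligned}
h_t&=\alpha h_{xx}-\im\big((1+ih_x)W\big),\\
\xi_t&=-h+\alpha\re\frac{W_x}{1+ih_x}-\alpha h_{xx}\im W-\frac12\re\big((1+ih_x)W^2\big).
\end{aligned}
\end{equation}
We insert the series for $W$ and $W_x$ and the geometric series for $(1+ih_x)^{-1}$. All three converge absolutely in the algebra $\bA^0$. As $W_1=\xi_x-i\Lambda\xi$, we get
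\begin{equation}\label{evol}
u_t=Lu+N(u),\qquad L=\begin{pmatrix}\alpha\partial_x^2&\Lambda\\-1&\alpha\partial_x^2\end{pmatrix},\qquad N=(N^h,N^\xi)=\sum_{n\ge2}N_n,
\end{equation}
where the part of degree $n$ has components
\begin{equation}\label{Nn}
\begin{aligned}
N_n^h&=-\im\,(W_n+ih_xW_{n-1}),\\
N_n^\xi&=\alpha\re\sum_{j=1}^n(-ih_x)^{n-j}\partial_xW_j-\alpha h_{xx}\im W_{n-1}\\
&\quad-\frac12\re\Big(\sum_{j+l=n}W_jW_l+ih_x\sum_{j+l=n-1}W_jW_l\Big).
\end{aligned}
\end{equation}
Note that $N(u)=N(Pu)$. After expanding by \eqref{wn}, each term of \eqref{Nn} contains $n$ occurrences of $u$. Replacing them, in any fixed order, by $u_1,\dots,u_n$ defines a real $n$-linear map $N_n(u_1,\dots,u_n)$.

\begin{prop}\label{prop:N}
There is $M=M(\alpha)\ge2$ such that, for $n\ge2$, $u_1,\dots,u_n\in\bA^3$ and $k\in\bZ$, the function $f=N_n(u_1,\dots,u_n)$ satisfies
\begin{equation}\label{key}
\jk\,|\hat f(k)|\le M^n\sum_{k_1+\dots+k_n=k}\Big(\max_jk_j^2\Big)\prod_{j=1}^n|k_j|\,|\hat u_j(k_j)| .
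\end{equation}
\end{prop}

\begin{proof}
There are $3n$ terms in \eqref{Nn}, with coefficients of modulus at most $1+\alpha$. By \eqref{rules} and Lemma \ref{lem:S}, as in \eqref{wbound}, a product of factors $h_x$ and $W_j$ of total degree $n$ has majorant at most
\[
2^n\sum_{k_1+\dots+k_n=k}\ \prod_{j=1}^n|k_j|\,|\hat u_j(k_j)| .
\]
Only nonzero $k_j$ contribute, so $m=\max_j|k_j|\ge1$. In each term at most one factor carries a further derivative, and this multiplies the summand by at most $nm$. Also $\jk\le2nm$. Hence \eqref{key} holds with the constant $6(1+\alpha)n^32^n$, which is at most $M^n$ for a suitable $M$.
\end{proof}

Since $e^{\lambda|k|}\le\prod_je^{\lambda|k_j|}$ for $\lambda\ge0$, summing \eqref{key} in $k$ gives
\begin{equation}\label{tame}
|N_n(u_1,\dots,u_n)|_{1,\lambda}\le M^n\sum_{j=1}^n|\Lambda^2u_j|_{1,\lambda}\prod_{l\ne j}|Pu_l|_{1,\lambda}.
\end{equation}

Finally, we separate the means. The right side of the equation for $h$ in \eqref{system} has zero mean, because $\hat q(0,0)=0$. With $v=Pu$, equation \eqref{evol} therefore splits into
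\begin{gather}
v_t=Lv+PN(v),\label{v}\\
\hat h(0,t)=\hat h_0(0),\qquad \hat\xi(0,t)=\hat\xi_0(0)-t\,\hat h_0(0)+\int_0^t\widehat{N^\xi(v)}(0,s)\dd s.\label{means}
\end{gather}
It is enough to solve \eqref{v}.

\section{Proof of Theorem \ref{thm1}: Global well-posedness in Sobolev spaces}\label{sec:sob}

Fix $\mu_0\in(0,\alpha)$. Sections \ref{sec:maj}--\ref{sec:uniq} deal with data in $\bA^1$ and serve for both theorems.

\subsection{The majorant}\label{sec:maj}
For $0\le\mu\le\mu_0$ and $0<T\le\infty$, set
\[
[v](k)=\jk\Big(\sup_{0\le t<T}e^{\mu t|k|}|\hat v(k,t)|+k^2\int_0^Te^{\mu t|k|}|\hat v(k,t)|\dd t\Big),\qquad \|v\|=\sum_k\,[v](k).
\]
Let $X_{\mu,T}$ be the Banach space of real pairs $v$ with zero mean, with Fourier coefficients continuous on $[0,T)$, and with $\|v\|<\infty$. Its elements satisfy $|v(t)|_{1,\mu t}\le\|v\|$ and belong to $L^1(0,T;\bA^3_{\mu t})$. By uniform convergence of the Fourier series, they also belong to $C([0,T);\bA^1_{\mu t})$.

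\begin{lemma}\label{lem:maj}
Let $\beta=\alpha-\mu_0$ and $K=(1+1/\beta)^2$. If $v$ has zero mean and $v_t=Lv+Pf$, then
\begin{equation}\label{lin}
[v](k)\le K\jk\Big(|\hat v(k,0)|+\int_0^Te^{\mu t|k|}|\hat f(k,t)|\dd t\Big).
\end{equation}
If $f=N_n(v_1,\dots,v_n)$ with $v_j\in X_{\mu,T}$, then
\begin{equation}\label{nonlin}
\jk\int_0^Te^{\mu t|k|}|\hat f(k,t)|\dd t\le M^n\big([v_1]*\dots*[v_n]\big)(k).
\end{equation}
\end{lemma}

\begin{proof}
For $k\ne0$ the symbol of $L$ is $L_k=-\alpha k^2I+A_k$, where $A_k=\left(\begin{smallmatrix}0&|k|\\-1&0\end{smallmatrix}\right)$ has norm $|k|$ and $A_k^2=-|k|I$. With $\omega=|k|^{1/2}$ we have $e^{tA_k}=\cos(\omega t)I+\omega^{-1}\sin(\omega t)A_k$. Hence
\[
e^{\mu t|k|}\,|e^{tL_k}|\le m_k(t):=(1+k^2t)e^{-\beta k^2t},\qquad \sup_{t\ge0}m_k+k^2\int_0^\infty m_k\dd t\le K.
\]
Duhamel's formula gives
\[
e^{\mu t|k|}|\hat v(k,t)|\le m_k(t)|\hat v(k,0)|+\int_0^tm_k(t-s)\,e^{\mu s|k|}|\hat f(k,s)|\dd s,
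\]
and \eqref{lin} follows from Young's inequality in time.

For \eqref{nonlin}, multiply \eqref{key} by $e^{\mu t|k|}\le\prod_je^{\mu t|k_j|}$ and integrate in time. In each summand, take the $L^1_t$ norm of a factor with the largest $|k_j|$, together with the weight $k_j^2$. Take the $L^\infty_t$ norm of the other factors.
\end{proof}

\subsection{Existence}
Choose $r>0$ so small that
\begin{equation}\label{r}
K\sum_{n\ge2}n^2M^nr^{n-1}\le\frac12 .
\end{equation}
In particular $r<1/M\le1/2$. On the ball $\|v\|\le r$ of $X_{\mu,T}$ define
\[
\cT v(t)=e^{tL}Pu_0+\int_0^te^{(t-s)L}PN(v(s))\dd s .
\]
By Lemma \ref{lem:maj},
\begin{equation}\label{master}
[\cT v]\le K\jk\,|\widehat{Pu_0}|+K\sum_{n\ge2}M^n[v]^{*n}.
\end{equation}
We sum in $k$. For a difference we do the same, after writing $N_n(v,\dots,v)-N_n(\tilde v,\dots,\tilde v)$ as a sum of $n$ terms, each with one argument equal to $v-\tilde v$. By \eqref{r},
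\begin{equation}\label{contr}
\|\cT v\|\le K|Pu_0|_1+\tfrac12\|v\|,\qquad \|\cT v-\cT\tilde v\|\le\tfrac12\|v-\tilde v\| .
\end{equation}
From now on assume that
\begin{equation}\label{small}
2K^2|Pu_0|_1<r .
\end{equation}
Since $K\ge1$, the map $\cT$ is a contraction of the ball into itself. Taking $\mu=\mu_0$ and $T=\infty$, we obtain a solution of \eqref{v} with
\begin{equation}\label{sol}
v\in X_{\mu_0,\infty},\qquad \|v\|\le2K|Pu_0|_1<r/K .
\end{equation}
The integral in \eqref{means} converges absolutely on $(0,\infty)$ by \eqref{nonlin}. Adding the means \eqref{means} to $v$ gives a global solution $u$ of \eqref{DDZ}.

\subsection{Smoothness and uniqueness}\label{sec:uniq}
Let $t_0>0$ and $0<\lambda<\lambda'<\mu_0t_0$. Then $|\Lambda^2f|_{1,\lambda}\le C_{\lambda,\lambda'}|f|_{1,\lambda'}$. By \eqref{tame} and $Mr<1$, the map $L+N$ is a convergent power series from the open ball of radius $r$ in $\bA^1_{\lambda'}$ into $\bA^1_\lambda$, and so it is $C^\infty$. For $t\ge t_0$, $v$ is a continuous curve in this ball. By \eqref{v}, if $v$ is $C^m$ in $\bA^1_{\lambda'}$, then it is $C^{m+1}$ in $\bA^1_\lambda$. Induction and \eqref{means} give $u\in C^\infty([t_0,\infty);\bA^1_\lambda)$ for every $\lambda<\mu_0t_0$.

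In the same way, the multilinear form of \eqref{wbound} shows that $w$ is smooth in $t$ for the norm $\sum_ke^{\lambda|k|}w^\sharp(k)$. Its $y$-derivatives are given by $w_y=iw_x/(1+ih_x)$. By \eqref{F}, the potential $\Phi$ is therefore smooth up to the surface for $t>0$.

Now let $\tilde u$ be another solution on $[0,T]$ with the same datum. Let $t_0$ be the largest time such that $\tilde u=u$ on $[0,t_0]$, and suppose that $t_0<T$. By \eqref{sol}, $K|Pu(t_0)|_1<r$. By continuity, $|P\tilde u|_1\le r$ on some interval $[t_0,t_0+\tau]$. There $\tilde u$ solves \eqref{evol}, and $|N(\tilde u)|_1$ is integrable by \eqref{tame}. For small $\tau$, estimate \eqref{lin} in $X_{0,\tau}$ gives
\[
\|P\tilde u(t_0+\cdot)\|\le K|Pu(t_0)|_1+K\int_{t_0}^{t_0+\tau}|N(\tilde u)|_1\dd t\le r,
\]
and the same holds for $u$. Thus $Pu(t_0+\cdot)$ and $P\tilde u(t_0+\cdot)$ lie in the ball and are fixed by the map $\cT$ with datum $u(t_0)$. The second inequality in \eqref{contr} holds for any datum, so they coincide. By \eqref{means} the means coincide too, which contradicts the choice of $t_0$.

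\subsection{Estimates in Sobolev spaces}
Take $\mu_0=\alpha/2$ and $u_0\in H^3$. By the Cauchy--Schwarz inequality $|u_0|_1\le C|u_0|_{H^2}$, so \eqref{small} holds if $\gamma$ is small. If $k=k_1+\dots+k_n$, then $\jk^2\le n\sum_j\langle k_j\rangle^2$. Young's inequality therefore gives, for any nonnegative sequence $a$,
\[
\|\jk^2a^{*n}\|_{\ell^2}\le n^2\|a\|_{\ell^1}^{n-1}\|\jk^2a\|_{\ell^2}.
\]
Together with \eqref{master} and \eqref{r}, this shows that on the ball $\|v\|\le r$ of $X_{\mu_0,\infty}$,
\[
\|\jk^2[\cT v]\|_{\ell^2}\le K|u_0|_{H^3}+\tfrac12\|\jk^2[v]\|_{\ell^2}.
\]
So all the iterates $\cT^m0$ satisfy $\|\jk^2[\cT^m0]\|_{\ell^2}\le2K|u_0|_{H^3}$. By Fatou's lemma, so does their limit $v$. Since $\int|\hat v|^2\dd t\le\sup_t|\hat v|\int|\hat v|\dd t$, we conclude that
\[
\sum_k\jk^6\Big(\sup_{t\ge0}|\hat v(k,t)|^2+k^2\int_0^\infty|\hat v(k,t)|^2\dd t\Big)\le\|\jk^2[v]\|_{\ell^2}^2\le4K^2|u_0|_{H^3}^2 .
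\]
Thus $v\in L^2(0,\infty;H^4)$. Its Fourier series converges in $H^3$ uniformly in time, so $v\in C([0,\infty);H^3)$. The means \eqref{means} are continuous in $t$, and Theorem \ref{thm1} follows. \qed

\section{Proof of Theorem \ref{thm2}: Global well-posedness in Wiener spaces}\label{sec:wiener}

\subsection{Analyticity and decay}
Let $u_0$ have zero mean and $|u_0|_1<c\le r/(2K^2)$. Then \eqref{small} holds, so there is a unique global solution $u$, smooth for $t>0$. The pair $v=Pu=(h,P\xi)$ satisfies \eqref{sol}, and the mean of $\xi$ is continuous. This gives \eqref{class} and the analyticity. Since $v$ has only frequencies $|k|\ge1$,
\[
|v(t)|_{1,\mu t}\le e^{-(\mu_0-\mu)t}|v(t)|_{1,\mu_0t}\le2Ke^{-(\mu_0-\mu)t}|u_0|_1,
\]
which is \eqref{decayC}.

\subsection{Closing the estimates for large viscosity}
Suppose that $2\delta=\alpha-1-\mu_0>0$. Decrease $c$ so that $\sum_{n\ge2}nM^n(2Kc)^{n-1}\le\delta$. Then \eqref{tame} and \eqref{sol} give
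\[
|N(v)|_{1,\mu t}\le\delta|\Lambda^2v|_{1,\mu t}.
\]
For $k\ne0$ and almost every $t$, equation \eqref{v} yields $\partial_t|\hat v|\le(|k|-\alpha k^2)|\hat v|+|\widehat{N(v)}|$. As $\delta+(1+\mu)|k|-\alpha k^2\le-\delta k^2$, it follows that
\[
\partial_t\Big(e^{(\delta+\mu|k|)t}|\hat v|\Big)\le e^{(\delta+\mu|k|)t}\Big(|\widehat{N(v)}|-\delta k^2|\hat v|\Big).
\]
We integrate in time, multiply by $\jk$ and sum:
\[
e^{\delta t}|v(t)|_{1,\mu t}\le|u_0|_1+\int_0^te^{\delta s}\Big(|N(v)|_{1,\mu s}-\delta|\Lambda^2v|_{1,\mu s}\Big)\dd s\le|u_0|_1 .
\]
This is \eqref{decay1}, and Theorem \ref{thm2} is proved. \qed

\subsection{The mean of the trace of the potential}
The following fact is not used above. It shows that $P$ cannot be removed from \eqref{decay1}.

\begin{prop}\label{prop:mean}
Let $\varepsilon=1$, $\alpha>0$, $h_0=\eta\cos x$ and $\xi_0=0$. Then, as $\eta\to0$,
\[
\lim_{t\to\infty}\hat\xi(0,t)=\frac{\alpha\,\eta^2}{4(1+\alpha^2)}+O(|\eta|^3).
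\]
\end{prop}

\begin{proof}
The linear solution is $v_L=e^{tL}u_0=\eta e^{-\alpha t}(\cos t,-\sin t)\cos x$. By Lemma \ref{lem:maj} and \eqref{sol}, $\|v-v_L\|=O(\eta^2)$. So, by \eqref{nonlin}, replacing $N^\xi(v)$ by $N_2^\xi(v_L,v_L)$ in \eqref{means} causes an error $O(|\eta|^3)$, uniformly in $t$. By \eqref{Nn},
\[
N_2^\xi=\alpha\,\partial_x\re W_2-\alpha h_x\Lambda\xi_x+\alpha h_{xx}\Lambda\xi-\tfrac12\big(\xi_x^2-(\Lambda\xi)^2\big).
\]
By integration by parts and Parseval's identity, this has the same mean as $2\alpha h_{xx}\Lambda\xi$. For $v_L$ that mean is $\alpha\eta^2e^{-2\alpha t}\sin t\cos t$, whose integral over $(0,\infty)$ is $\alpha\eta^2/(4+4\alpha^2)$.
\end{proof}

\appendix

\section{Functional spaces}\label{app:spaces}
For $s,\lambda\ge0$, the Sobolev space $H^s(\bT)$ and the Wiener space $\bA^s_\lambda$ have the norms
\[
|f|_{H^s}=\Big(\sum_k\jk^{2s}|\hat f(k)|^2\Big)^{1/2},\qquad |f|_{s,\lambda}=\sum_k\jk^se^{\lambda|k|}|\hat f(k)| .
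\]
The same formulas are used for pairs. We abbreviate $\bA^s=\bA^s_0$ and $|f|_s=|f|_{s,0}$. The Cauchy--Schwarz inequality gives $H^{s+1}\subset\bA^s$. For $\lambda>0$, elements of $\bA^s_\lambda$ extend holomorphically to the strip $|\im x|<\lambda$. We write $f\in C([0,T];\bA^s_{\mu t})$ when $t\mapsto e^{\mu t\Lambda}f(t)$ belongs to $C([0,T];\bA^s)$, and similarly for $L^1$.

A \emph{solution} of \eqref{DDZ} on $[0,T]$ is a pair
\[
h,\xi\in C([0,T];\bA^1)\cap L^1(0,T;\bA^3)
\]
with the given initial values, such that \eqref{DDZa} has a solution $\Phi(t)\in C^2(\overline{\Omega(t)})$ for almost every $t$, and \eqref{DDZb}--\eqref{DDZc} hold in the sense of distributions. Uniqueness in both theorems refers to this class. It contains the Sobolev class of Theorem \ref{thm1} and the class \eqref{class}.

\section{The elliptic estimate}\label{app:elliptic}

\begin{proof}[Proof of Lemma \ref{lem:S}]
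Set $\hat p(0,y)=0$ and, for $k>0$,
\begin{align*}
\hat p(k,y)&=ik\int_{-\infty}^ye^{-k(y-s)}\hat g(k,s)\dd s,\\
\hat p(-k,y)&=-e^{ky}\,\overline{\hat p(k,0)}+ik\int_y^0e^{-k(s-y)}\hat g(-k,s)\dd s .
\end{align*}
These formulas are real-linear in $g$, and differentiating them gives the differential equation at the frequencies $k$ and $-k$. They also give $\hat p(-k,0)=-\overline{\hat p(k,0)}$, which says that $\re p|_{y=0}=0$. Next,
\[
|\hat p(k,y)|\le g^\sharp(k),\qquad |\hat p(-k,y)|\le e^{ky}g^\sharp(k)+(1-e^{ky})g^\sharp(k)=g^\sharp(k).
\]
Hence the Fourier series of $p$ converges uniformly and $p^\sharp\le g^\sharp$. Each coefficient tends to zero as $y\to-\infty$, by dominated convergence in the variable $|y-s|$. Therefore $p\in\cB$.
\end{proof}

\end{document}
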